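\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathrm V}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sz}{Sz}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem*{sip}{Subgroup Isomorphism Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[defi]{Remark}
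\newtheorem*{conventions}{Notation and conventions}

\title[Elementary abelian and dihedral groups of units]{Elementary Abelian and Dihedral Groups of Units\\ in Integral Group Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Subgroup Isomorphism Problem asks which finite groups must embed in a finite group $G$ whenever they embed in the normalised unit group of $\Z G$. We study it for elementary abelian groups and for the dihedral group of order eight. We show that the $p$-rank of the normalised unit group is at most an absolute constant times the square of the $p$-rank of $G$. For the dihedral group we obtain a positive answer for every $G$ without a composition factor $\PSU_3(2^n)$. Both proofs use the action of group cohomology on double action modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $\V(\Z G)$ be the group of units of augmentation one in its integral group ring. Zassenhaus expected every finite subgroup of $\V(\Z G)$ to be conjugate in the rational group algebra to a subgroup of $G$. This fails even for cyclic subgroups \cite{EM}. The following question, due to Kimmerle, retains only the isomorphism type.

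\begin{sip}
For which finite groups $U$ is it true that, for every finite group $G$, if $U$ embeds in $\V(\Z G)$ then $U$ embeds in $G$?
\end{sip}

Cohn and Livingstone gave a positive answer for cyclic groups of prime power order \cite{CL}. The group $C_p\times C_p$ was treated by Kimmerle for $p=2$ \cite{Kim} and by Hertweck for odd $p$ \cite{Her08}, and $C_4\times C_2$ by Margolis \cite{Mar}. Much more is known under restrictions on $G$. For instance, Weiss showed that if $G$ is a $p$-group then all finite subgroups of $\V(\Z G)$ embed in $G$ \cite{Wei}. We refer to \cite{KM,MdR} for surveys.

We consider elementary abelian groups of arbitrary rank, and the dihedral group $D_8$ of order eight. Write $r_p(X)$ for the largest rank of an elementary abelian $p$-subgroup of a group $X$. For elementary abelian groups the problem asks whether $r_p(\V(\Z G))=r_p(G)$. The order of a finite subgroup of $\V(\Z G)$ divides $|G|$, but this gives no bound in terms of $r_p(G)$, and we know of no published bound of that kind. We prove the following.

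\begin{thmA}
There is an absolute constant $c$ such that
$$r_p(\V(\Z G))\leq c\cdot r_p(G)^2$$
for every finite group $G$ and every prime $p$.
\end{thmA}

\begin{thmB}
Let $G$ be a finite group with no composition factor isomorphic to $\PSU_3(2^n)$, $n\geq 2$. If $D_8$ embeds in $\V(\Z G)$, then $D_8$ embeds in $G$.
\end{thmB}

Theorem A depends on the classification of finite simple groups. Sharper bounds in two special situations are given in Remark~\ref{rem sharper}. The proofs are organised as follows.

\begin{enumerate}
\item A finite group of units $U$ makes $\Z_pG$ into a lattice for $U\times G$. If $U$ maps trivially to $\Z(G/K)$, then it acts trivially on the $K$-coinvariants of this lattice. Section~\ref{sec double} collects the known consequences.
\item In Section~\ref{sec support} we let the cohomology of $K$ act on the lattice. For cyclic $U$ this attaches a conjugacy class of $K$ to every indecomposable summand with non-zero coinvariants.
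\item For elementary abelian $U$ the same action turns a suitable cohomology class of $K$ into a polynomial function on $U$ which vanishes everywhere except at the identity. Its degree bounds the rank of $U$. We prove this in Section~\ref{sec poly}, where we also construct such classes for simple groups.
\item Theorem A follows in Section~\ref{sec rank} by passing along a normal series of bounded length.
\item In Section~\ref{sec dihedral} we combine the second step with a theorem of Goldschmidt to reduce Theorem B to a question on lattices for Suzuki groups. We answer it using Weiss' criterion for permutation lattices.
\end{enumerate}

Neither theorem settles its case of the problem completely. We do not decide whether the two ranks in Theorem A are always equal. Nor do we know whether the unitary groups are true exceptions in Theorem B. The point at which our proof fails for them is identified in Remark~\ref{rem unitary}.

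\begin{conventions}\
\begin{enumerate}
\item Throughout, $p$ is a prime and $\Z_p$ is the ring of $p$-adic integers. An \emph{$H$-lattice} is a left $\Z_pH$-module $X$ which is free of finite rank over $\Z_p$. Its character is $\chi_X$. We call $X$ \emph{trivial} if $H$ acts trivially, whatever the rank of $X$.
\item For $K\leq H$ we write $X_K=\Z_p\otimes_{\Z_pK}X$ for the coinvariants.
\item The $p$-part of a group element $h$ is $h_p$. For $u\in\Z G$ and $g\in G$, the \emph{partial augmentation} $\eps_g(u)$ is the sum of the coefficients of $u$ over the conjugacy class of $g$.
\item For $K\trianglelefteq G$ we denote the kernel of $\V(\Z G)\to\V(\Z(G/K))$ by $\V(\Z G,K)$, and put $\rho(G,K)=r_p(\V(\Z G,K))$.
\end{enumerate}
\end{conventions}

\section{Double action modules}\label{sec double}

Let $U$ be a finite subgroup of $\V(\Z G)$. Its \emph{double action module} is the $(U\times G)$-lattice $M=\Z_pG$ with action $(u,g)\cdot x=uxg^{-1}$. It is free over $G$, and its character is
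\begin{equation}\label{eq char}
\chi_M(u,g)=|C_G(g)|\cdot\eps_g(u),
\end{equation}
see \cite[Section 38]{Seh} or \cite[Proposition 2.3]{EM}. If $U\leq\V(\Z G,K)$, then $M_K=\Z_p(G/K)$ is a trivial $U$-lattice.

We need the following results. The first two parts of Theorem~\ref{thm basic} can be found in \cite{Seh}, and the third is \cite[Theorem 2.3]{Her07}.

\begin{thm}\label{thm basic}
Let $U\leq \V(\Z G)$ be finite and let $1\neq u\in U$.
\begin{enumerate}
\item The order of $U$ divides $|G|$.
\item $\eps_1(u)=0$.
\item If $\eps_g(u)\neq0$, then the order of $g$ divides that of $u$.
\end{enumerate}
\end{thm}

\begin{thm}[{Weiss \cite[Theorem 2]{Wei}}]\label{thm weiss}
Let $Q$ be a finite $p$-group, $K\trianglelefteq Q$, and $X$ a $Q$-lattice which is free over $K$. If $X_K$ is a permutation lattice for $Q/K$, then $X$ is a permutation lattice for $Q$.
\end{thm}

Weiss states this with the $K$-fixed points, which are isomorphic to $X_K$ since $X$ is free over $K$. The next proposition is a standard application of these results.

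\begin{prop}\label{prop layers}
Let $K\trianglelefteq G$ and let $U\leq\V(\Z G,K)$ be a finite $p$-group.
\begin{enumerate}
\item $|U|\leq|K|$.
\item If $K$ is a $p'$-group, then $U=1$.
\item If $K$ is a $p$-group, then $U$ embeds in $K$.
\end{enumerate}
Moreover, if $N\leq K$ is also normal in $G$, then
\begin{equation}\label{eq subadd}
\rho(G,K)\leq\rho(G,N)+\rho(G/N,K/N).
\end{equation}
\end{prop}

\begin{proof}
As $\chi_M(u,1)=0$ for $u\neq1$, the trivial character of $U$ has multiplicity $|G|/|U|$ in $M$. The trivial quotient $M_K$ has rank $|G|/|K|$, which proves (1).

For $u\in U$ the partial augmentations at the classes contained in $K$ add up to $1$. If $K$ is a $p'$-group and $u\neq 1$, they all vanish by Theorem~\ref{thm basic}. This proves (2).

If $K$ is a $p$-group, then $M$ is a permutation lattice for $U\times K$ by Theorem~\ref{thm weiss}. The stabiliser of a basis element meets $K$ trivially, and it projects onto $U$ because $M_K$ is trivial. It is therefore the graph of a homomorphism $U\to K$. An element $u$ of the kernel satisfies $\chi_M(u,1)>0$, so $u=1$. This proves (3).

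Finally, $\V(\Z G,K)/\V(\Z G,N)$ embeds in $\V(\Z(G/N),K/N)$, which gives \eqref{eq subadd}.
\end{proof}

\section{Cohomology classes and supports}\label{sec support}

For a finite group $K$ put
$$\HH(K)=\bigoplus_{i\geq0}H^{2i}(K,\Z_p).$$
We write $\zeta_i$ for the component of $\zeta\in\HH(K)$ in degree $2i$, and say that $\zeta$ has \emph{weight at most $d$} if $\zeta_i=0$ for $i>d$. Recall that $\HH(\Z/p)=\Z_p[t]/(pt)$, where $t$ is the first Chern class of the character $1\mapsto\omega=\exp(2\pi\sqrt{-1}/p)$.

\begin{defi}
Let $\zeta\in\HH(K)$ and let $g\in K$ satisfy $g^p=1$. The \emph{value} $\zeta(g)\in\F_p$ is obtained by pulling $\zeta$ back along $\Z/p\to K$, $1\mapsto g$, reducing modulo $p$ and putting $t=1$.
\end{defi}

Evaluation at $g$ is a ring homomorphism which depends only on the class of $g$, and $\zeta(1)$ is the residue of $\zeta_0$. If $g$ has eigenvalues $\omega^{a_1},\ldots,\omega^{a_m}$ in a representation with character $\xi$, then the Chern classes of $\xi$ satisfy
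\begin{equation}\label{eq chern}
\sum_{i=0}^m c_i(\xi)(g)\cdot x^i=\prod_{k=1}^m(1+a_kx)\quad\text{in }\F_p[x].
\end{equation}

\begin{lemma}\label{lem values}\
\begin{enumerate}
\item Every $\F_p$-valued class function on $\{g\in K\mid g^p=1\}$ has the form $g\mapsto\zeta(g)$ for some $\zeta\in\HH(K)$.
\item If $K$ is an elementary abelian $p$-group and $\zeta$ has weight at most $d$, then $g\mapsto\zeta(g)$ is a polynomial function of degree at most $2d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Non-conjugate elements have different multisets of eigenvalues in some representation, so by \eqref{eq chern} they are separated by a Chern class. A ring of $\F_p$-valued functions on a finite set which contains the constants and separates points contains all functions. This proves (1).

For (2), reduce $\zeta$ modulo $p$. The ring $H^*(K,\F_p)$ is generated by the classes of degree one and their Bocksteins. The pull-back of such a generator along $1\mapsto g$ depends linearly on $g$, and a monomial of cohomological degree at most $2d$ has at most $2d$ factors.
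\end{proof}

For the rest of this section let $C=\langle u\rangle$ be cyclic of order $p^a>1$, and put $z=u^{p^{a-1}}$. Let $X$ be a $(C\times K)$-lattice which is projective over $K$.

\begin{defi}
The \emph{support} $\supp X$ is the set of those $g\in K$ with $g^p=1$ for which $X$ is not projective over $\langle(z,g)\rangle$.
\end{defi}

This is a union of conjugacy classes of $K$. The character of a projective lattice vanishes on $p$-singular elements, and a lattice for a cyclic group of order divisible by $p$ is projective as soon as it is projective over the subgroup of order $p$. Since $X$ is projective over $K$, it follows that for $h\in K$
\begin{equation}\label{eq vanish}
\chi_X(u,h)\neq0\ \Longrightarrow\ h_p^{\,p^{a-1}}\in\supp X,
\qquad
\chi_X(z,h)\neq0\ \Longrightarrow\ h_p\in\supp X.
\end{equation}

We work in the stable category of lattices, that is, modulo homomorphisms which factor through projective lattices. A class in $H^{2i}(C\times K,\Z_p)$ gives a natural morphism $\Omega^{2i}X\to X$ there. Let $\tau\in H^2(C,\Z_p)$ be a generator whose pull-back along $1\mapsto z$ is $t$. It is represented by an exact sequence
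$$0\to\Z_p\to\Z_pC\to\Z_pC\to\Z_p\to0.$$
The lattice $\Z_pC\otimes X\cong\Ind_K^{C\times K}X$ is projective, so $\tau\colon\Omega^2X\to X$ is a stable isomorphism. Hence each $\zeta\in\HH(K)$ defines a stable endomorphism
$$\widehat\zeta=\sum_i\zeta_i\,\tau^{-i}$$
of $X$, which is natural in $X$. After restriction to $\langle(z,g)\rangle$, where $g^p=1$, it becomes multiplication by $\zeta(g)$.

The first part of the next proposition is a form of Carlson's theorem that the variety of an indecomposable module is connected \cite{Car}.

\begin{prop}\label{prop support}\
\begin{enumerate}
\item If $X$ is indecomposable, then $\supp X$ is empty or a single conjugacy class. In the latter case $\widehat\zeta$ is nilpotent for every $\zeta$ which vanishes on this class.
\item If $X$ is indecomposable and $X_K$ is trivial and non-zero, then $\supp X$ is the class of $h^{p^{a-1}}$ for some $h\in K$ with $h^{p^a}=1$.
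\item Suppose that $X_K$ is trivial, and let $\Sigma$ be a conjugacy class of elements $g\in K$ with $g^p=1$. Decompose $X$ into indecomposable lattices and let $Y$ be the sum of those with support $\Sigma$. Then
$$\rank Y_K=\frac1{|K|}\sum_{h\in K,\ h_p\in\Sigma}\chi_X(z,h).$$
\end{enumerate}
\end{prop}

\begin{proof}
(1) The stable endomorphism ring of $X$ is finite, and it is local or zero. So $\widehat\zeta$ is invertible or nilpotent. Restricting to the groups $\langle(z,g)\rangle$, we see that $\zeta$ has no zero on $\supp X$ in the first case, and vanishes on $\supp X$ in the second. Both claims now follow, the first by Lemma~\ref{lem values}(1).

(2) The trace of $u$ on $X_K$ is $|K|^{-1}\sum_h\chi_X(u,h)$, and it equals $\rank X_K\neq0$. So some $\chi_X(u,h)$ is non-zero. Now apply \eqref{eq vanish} and (1).

(3) Taking the trace of $z$ gives $\rank Y_K=|K|^{-1}\sum_h\chi_Y(z,h)$. By \eqref{eq vanish} and (1), the value $\chi_Y(z,h)$ equals $\chi_X(z,h)$ if $h_p\in\Sigma$, and is zero otherwise.
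\end{proof}

\begin{corollary}\label{cor nontrivial}
Let $K\trianglelefteq G$, let $u\in\V(\Z G,K)$ have order $p^a>1$, and let $M$ be the double action module of $C=\langle u\rangle$. If $X$ is an indecomposable summand of $M|_{C\times K}$ with $X_K\neq0$, then $\supp X$ is a class of elements of order $p$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop support}(2) we only have to exclude $\supp X=\{1\}$. By \eqref{eq char} and Theorem~\ref{thm basic} we have $\chi_M(z,h)=0$ whenever $h_p=1$. So the claim follows from Proposition~\ref{prop support}(3) with $\Sigma=\{1\}$.
\end{proof}

\section{Polynomial functions and simple groups}\label{sec poly}

\begin{defi}
A class $\zeta\in\HH(K)/p\HH(K)$ is \emph{separating} if $\zeta(1)=1$ and $\zeta(g)=0$ for every $g\in K$ of order $p$.
\end{defi}

The following bound does not involve the index of $K$ in $G$.

\begin{thm}\label{thm degree}
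Let $K\trianglelefteq G$. If $K$ has a $G$-invariant separating class of weight at most $d$, then
$$\rho(G,K)\leq\frac{2d}{p-1}.$$
\end{thm}

\begin{proof}
Let $\zeta\in\HH(K)$, of weight at most $d$, represent the given class. Let $E\leq\V(\Z G,K)$ be elementary abelian of order $p^n$, with double action module $M$. As $M$ is projective over $K$, taking $K$-coinvariants turns a projective resolution of $M$ over $E\times K$ into a projective resolution of $M_K$ over $E$. This gives a ring homomorphism
$$\Ext^*_{E\times K}(M,M)\longrightarrow\Ext^*_E(M_K,M_K)=H^*(E,\Z_p)\otimes\End_{\Z_p}(M_K).$$
It is $H^*(E,\Z_p)$-linear, and it commutes with restriction to subgroups of $E$ and with conjugation by $G$. Apply it to $\zeta\cdot\mathrm{id}_M$ and reduce modulo $p$. We obtain an element
$$\Phi\in\bigl(\HH(E)/p\HH(E)\bigr)\otimes\End_{\F_p}(M_K/pM_K),$$
which is $G$-invariant because $\zeta$ is $G$-invariant modulo $p$. The $G$-fixed points of $M_K/pM_K=\F_p(G/K)$ form a line. So $\Phi$ acts on this line through a class $\eta\in\HH(E)/p\HH(E)$ of weight at most $d$, and $\eta(1)=\zeta(1)=1$.

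Let $1\neq u\in E$ and $C=\langle u\rangle$. The stable endomorphism ring of the trivial $C$-lattice $M_K$ is $\End_{\F_p}(M_K/pM_K)$. Evaluating the first tensor factor of $\Phi$ at $u$ gives an element $\Phi(u)$ of this ring, and by construction it is the endomorphism induced by $\widehat\zeta$.

Decompose $M|_{C\times K}$ into indecomposable lattices. By naturality $\widehat\zeta$ respects this decomposition. By Corollary~\ref{cor nontrivial} and Proposition~\ref{prop support}(1) it is nilpotent on every summand with non-zero coinvariants. Hence $\Phi(u)$ is nilpotent, and its eigenvalue $\eta(u)$ is zero.

Thus $\sum_{u\in E}\eta(u)=1$. As in the proof of the Chevalley--Warning theorem, the values of a polynomial of degree less than $n(p-1)$ on $\F_p^n$ add up to zero. So $n(p-1)\leq2d$ by Lemma~\ref{lem values}(2).
\end{proof}

We now construct separating classes for simple groups. For groups of Lie type we use Chern classes of Brauer lifts, as in Quillen's work \cite{Qui}.

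\begin{prop}\label{prop simple}
There is an absolute constant $c_0$ with the following property. Let $S$ be a non-abelian finite simple group with $r=r_p(S)\geq1$. Then at least one of the following holds:
\begin{enumerate}
\item $|S|\leq p^{c_0r}$.
\item $S$ has an $\Aut(S)$-invariant separating class of weight at most $c_0(p-1)r^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Any finite set of groups satisfies (1) once $c_0$ is large enough. So we may ignore the sporadic groups, the Tits group, $A_5$ and $A_6$.

If $S$ is of Lie type in characteristic $p$, then $|S|\leq|S|_p^3$ by the order formulas, and $|S|_p\leq p^{4r}$ by the list of ranks in \cite[Table 3.3.1]{GLS}. So (1) holds.

Let $S=A_m$ with $m\geq7$. The total Chern class of the natural permutation representation is invariant under $\Aut(S)=S_m$. It is separating by \eqref{eq chern}, since every element of order $p$ has the eigenvalue $\omega^{-1}$. Its weight is at most $m$, and $r\geq\lfloor m/p\rfloor-1$ gives $m<p(r+2)\leq6(p-1)r$. So (2) holds.

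It remains to treat groups of Lie type in characteristic $\ell\neq p$. We start with a general construction. Let $V$ be a module over $\overline\F_\ell$ for some finite group, and assume that every element of order $p$ acts non-trivially. Let $\xi(g)$ be the value of the Brauer character of $V$ at the $\ell'$-part of $g$. By \cite[Theorem 1]{Gre}, $\xi$ is a virtual character. Twisting $V$ by the Frobenius map replaces $\xi$ by its image under the Adams operation $\psi^\ell$, and so multiplies $c_i(\xi)$ by $\ell^i$.

Let $J\leq\F_p^\times$ be a subgroup such that $c_i(\xi)$ vanishes modulo $p$ unless $|J|$ divides $i$. We may always take $J=1$. If $V$ can be written over $\F_{q'}$, then $(q'^{\,i}-1)c_i(\xi)=0$, so we may take $J=\langle q'\rangle$. Working modulo $p$, put
$$\zeta_V=\prod_{jJ\in\F_p^\times/J}\ \sum_{i=0}^{\dim V}j^ic_i(\xi).$$
The factors do not depend on the representatives $j$, and a Frobenius twist of $V$ permutes them. If an element $g$ of order $p$ has the eigenvalue $\omega^b\neq1$ in $\xi$, then the factor with $j=-b^{-1}$ vanishes at $g$ by \eqref{eq chern}. Thus $\zeta_V$ is separating, of weight at most $(p-1)\dim V/|J|$.

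First let $V$ be the Lie algebra of the adjoint algebraic group belonging to $S$, and take $J=1$. Inner and diagonal automorphisms fix the isomorphism type of $V$, and field automorphisms replace $V$ by Frobenius twists. Together they generate a subgroup of index at most $6$ in $\Aut(S)$, see \cite[Section 2.5]{GLS}. The product of the distinct $\Aut(S)$-conjugates of $\zeta_V$ is therefore an invariant separating class of weight at most $6(p-1)\dim V$. For groups of exceptional type, including the Suzuki and Ree groups, $\dim V\leq248$ and we are done.

Now let $S$ be classical over $\F_q$, with natural module of dimension $m$. Let $\widehat S$ be its simply connected version, and let $e$ be the order of $q^2$ modulo $p$. The group $\widehat S$ contains $\SL_k(q)$ for some $k\geq m/2-1$. Hence it contains a direct product of $\lfloor k/(2e)\rfloor$ copies of $\SL_{2e}(q)$, each of order divisible by $p$. As $Z(\widehat S)$ is generated by two elements, $r\geq\lfloor k/(2e)\rfloor-2$. Consequently
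$$m\leq4e(r+3)+2\leq18er.$$
If $e=1$, the class constructed above has weight at most $6(p-1)m^2\leq6\cdot18^2(p-1)r^2$.

If $e>1$, then $p$ does not divide $2(q^2-1)$, and so it does not divide $|Z(\widehat S)|$. Inflation then identifies $\HH(S)$ with $\HH(\widehat S)$, and elements of order $p$ in $S$ lift to elements of order $p$ in $\widehat S$. We take for $V$ the natural module of $\widehat S$, which can be written over $\F_{q^2}$, and $J=\langle q^2\rangle$. As before $\zeta_V$ has at most six conjugates under $\Aut(S)$. Their product has weight at most $6(p-1)m/e\leq108(p-1)r$.
\end{proof}

\begin{corollary}\label{cor semisimple}
Let $K=S_1\times\cdots\times S_k$ be normal in $G$, where the $S_i$ are non-abelian simple groups of order divisible by $p$. Then
$$\rho(G,K)\leq2c_0\sum_{i=1}^k r_p(S_i)^2.$$
\end{corollary}

\begin{proof}
By \eqref{eq subadd} we may assume that all $S_i$ are isomorphic to one group $S$. In case (1) of Proposition~\ref{prop simple} we apply Proposition~\ref{prop layers}(1). In case (2) we pull the separating class back along the $k$ projections $K\to S_i\cong S$. Since the class is $\Aut(S)$-invariant, these pull-backs do not depend on the chosen isomorphisms, and $G$ permutes them. Their product is a $G$-invariant separating class of $K$, so Theorem~\ref{thm degree} applies.
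\end{proof}

\section{The bound on the rank}\label{sec rank}

Two group-theoretic lemmas are needed. In both, $r=r_p(G)$. We put $\mathbf p=p$ if $p$ is odd, and $\mathbf p=4$ if $p=2$.

\begin{lemma}\label{lem action}
If $D\trianglelefteq G$ has exponent dividing $\mathbf p$, then $|G:C_G(D)|_p\leq p^{6r^2}$.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $G$. Let $A$ be maximal among the abelian normal subgroups of $P$ of exponent dividing $\mathbf p$, and put $B=C_P(A)$. Then $|P:B|\leq|\Aut(A)|\leq\mathbf p^{r^2}$.

By a theorem of Alperin \cite[III.12.1]{Hup}, every $x\in B$ with $x^{\mathbf p}=1$ lies in $A$. Hence $[D,B]\leq D\cap B\leq A$, and so $[d,xy]=[d,x][d,y]$ for $d\in D$ and $x,y\in B$. It follows that $B/C_B(D)$ embeds in a direct power of $A$, and is thus abelian of exponent dividing $\mathbf p$.

Every subgroup of $P$ can be generated by $r^2+r(r+1)/2\leq2r^2$ elements. This is due to Thompson for odd $p$ \cite[III.12.3]{Hup} and to Mann for $p=2$ \cite{Man}. Therefore $|B:C_B(D)|\leq\mathbf p^{2r^2}$, and $|P:C_P(D)|\leq\mathbf p^{3r^2}\leq p^{6r^2}$.
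\end{proof}

\begin{lemma}\label{lem components}
Assume that $O_{p'}(G)=1$. Let $L_1,\ldots,L_k$ be the components of $G$ and put $S_i=L_i/Z(L_i)$. Then $k\leq r$ and $\sum_ir_p(S_i)\leq3r$.
\end{lemma}

\begin{proof}
Each $S_i$ has order divisible by $p$, and each $Z(L_i)$ is a $p$-group. The latter is generated by two elements, as is the Schur multiplier of any finite simple group \cite[Section 6.1]{GLS}.

Choose an elementary abelian $E_i\leq S_i$ of rank $r_p(S_i)$. Commutators in $L_i$ define an alternating map $E_i\times E_i\to\Omega_1(Z(L_i))$. A maximal totally isotropic subspace $W_i$ equals its own orthogonal complement, which has codimension at most $2\dim W_i$. So $\dim W_i\geq r_p(S_i)/3>0$. The preimages of the $W_i$ generate an abelian $p$-subgroup of $G$ which maps onto $W_1\times\cdots\times W_k$. Hence $\sum_i\dim W_i\leq r$.
\end{proof}

\begin{proof}[Proof of Theorem A]
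By \eqref{eq subadd} and Proposition~\ref{prop layers}(2) we may assume that $O_{p'}(G)=1$. Keep the notation of Lemma~\ref{lem components}, and put $L=L_1\cdots L_k$ and $N=O_p(G)$.

The group $N$ has a characteristic subgroup $D$ of exponent dividing $\mathbf p$ on which every non-trivial $p'$-automorphism of $N$ acts non-trivially. Indeed, one can take the elements of order dividing $\mathbf p$ in a critical subgroup, see \cite[Theorems 5.3.11 and 5.3.13]{Gor} and \cite[IV.5.12]{Hup}. Put
$$H=C_G(D)\cap\bigcap_{i=1}^kN_G(L_i),\qquad R=C_H(L).$$
Then $1\leq R\leq LR\leq H\leq G$ is a series of normal subgroups of $G$. By \eqref{eq subadd} it suffices to bound the contribution of each of its four factors.

\begin{enumerate}
\item A $p'$-element of $R$ centralises $D$, hence $N$, and hence $F^*(G)=NL$. It therefore lies in the $p$-group $Z(F^*(G))$. So $R$ is a $p$-group, and $\rho(G,R)\leq r$ by Proposition~\ref{prop layers}(3).

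\item We have $LR/R\cong S_1\times\cdots\times S_k$. Corollary~\ref{cor semisimple} and Lemma~\ref{lem components} give $\rho(G/R,LR/R)\leq18c_0r^2$.

\item The group $H/LR$ embeds in $\prod_i\Out(S_i)$. The outer automorphism group of a finite simple group is solvable of derived length at most $3$, and each of its subgroups is generated by five elements. For groups of Lie type this follows from \cite[Theorem 2.5.12]{GLS}, and in the other cases its order is at most $4$. So the derived series of $H/LR$ has at most three factors, each generated by $5k$ elements. Applying Proposition~\ref{prop layers} to their $p$-parts and $p'$-parts gives $\rho(G/LR,H/LR)\leq15k\leq15r$.

\item By Lemma~\ref{lem action} we have $|G:H|_p\leq p^{6r^2}(k!)_p\leq p^{6r^2+r}$. Hence $r_p(\V(\Z(G/H)))\leq6r^2+r$ by Theorem~\ref{thm basic}(1).
\end{enumerate}

Altogether $r_p(\V(\Z G))\leq(18c_0+23)r^2$.
\end{proof}

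\begin{remark}\label{rem sharper}
The proof gives more in two situations.
\begin{enumerate}
\item If $p$ is odd and $G$ is $p$-constrained, then $r_p(\V(\Z G))\leq r(r+3)/2$, and the classification is not needed. Here $L=1$ and $H=R$. In Lemma~\ref{lem action} we have $|P:B|\leq p^{r(r-1)/2}$. Moreover $B$ is generated by $r$ elements, because its elements of order $p$ are central \cite[III.12.2]{Hup}.
\item Suppose that $O_p(G/O_{p'}(G))=1$, and that no composition factor of $G$ is a classical group over a field $\F_q$ with $q^2\equiv1\pmod p$. Then the bound is linear in $r$. Indeed $D=1$, and the only quadratic estimate in Proposition~\ref{prop simple} occurs for classical groups with $e=1$.
\end{enumerate}
\end{remark}

\section{The dihedral group of order eight}\label{sec dihedral}

From now on $p=2$. Two non-commuting involutions in a finite $2$-group generate a dihedral group containing $D_8$. So if $G$ has no subgroup $D_8$, the involutions of a Sylow $2$-subgroup generate a strongly closed elementary abelian subgroup. We use the following case of Goldschmidt's theorem on such subgroups.

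\begin{thm}[{Goldschmidt \cite[Theorem A]{Gol}}]\label{thm gold}
Suppose that $O_{2'}(G)=1$ and that the involutions of a Sylow $2$-subgroup of $G$ generate an abelian group $A$. Let $K$ be the normal closure of $A$ in $G$. Then $Z(K)\leq A$, and $K/Z(K)=S_1\times\cdots\times S_k$, where each $S_i$ is one of the following simple groups:
\begin{enumerate}
\item $\PSL_2(2^n)$, $\PSL_2(q)$ with $q\equiv\pm3\pmod8$, the Janko group $J_1$, or a group of Ree type;
\item a Suzuki group $\Sz(2^{2n+1})$;
\item $\PSU_3(2^n)$.
\end{enumerate}
\end{thm}

All these groups contain a Klein four-group and have a single class of involutions. Those in (1) have elementary abelian Sylow $2$-subgroups.

\begin{lemma}\label{lem squares}
In the situation of Theorem~\ref{thm gold}, if $h\in K$ and $h^2\in Z(K)$, then $h^2=1$.
\end{lemma}

\begin{proof}
Put $\overline A=A/Z(K)$. It is strongly closed in a Sylow $2$-subgroup $T_1\times\cdots\times T_k$ of $K/Z(K)$, and it projects non-trivially to each $T_i$. Fix $i$ and take $x\in\overline A$ with non-trivial $i$-th component. Conjugating by an element of $S_i$, we can replace this component by a different involution of $T_i$. The resulting element $x'$ lies in $\overline A$, and $1\neq xx'\in\overline A\cap T_i$. By strong closure $\overline A$ contains all involutions of $T_i$. So it contains all involutions of $T_1\times\cdots\times T_k$, and $h$ is conjugate to an element of $A$.
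\end{proof}

We recall some properties of $S=\Sz(q)$ from \cite{Suz}. Let $P$ be a Sylow $2$-subgroup and $B=N_S(P)$. The involutions of $P$ are central in $P$, and $B/P$ permutes them regularly. The group $P$ fixes one coset of $B$ in $S$ and permutes the other $q^2$ cosets regularly. Hence the permutation lattice on these cosets is the direct sum of $\Z_2$ and a projective lattice $\mathrm{St}$. Finally, no element of order $4$ in $S$ is conjugate to its inverse.

\begin{prop}\label{prop suzuki}
Let $S=\Sz(q)$ and let $C=\langle u\rangle$ have order $4$. Let $X$ be an indecomposable $(C\times S)$-lattice which is projective over $S$. Assume that $X_S$ is trivial and non-zero, and that $\supp X$ is the class of involutions. Then $X$ is a direct summand of
$$\Pi_h=\Z_2\bigl[(C\times S)/\langle(u,h)\rangle\bigr]$$
for some $h\in S$ of order $4$.
\end{prop}

\begin{proof}
Since $C\times P$ has odd index, $X$ is a summand of $\Ind_{C\times P}^{C\times S}W$ for some indecomposable summand $W$ of $X|_{C\times P}$. By Mackey's formula $\supp W$ contains an involution $g$. As $g$ is central in $P$, Proposition~\ref{prop support}(1) gives $\supp W=\{g\}$. The $|B:P|$ conjugates of $W$ under $B$ thus have different supports, and are pairwise non-isomorphic.

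Let $Y$ be an indecomposable summand of $X|_{C\times B}$ whose restriction to $C\times P$ has $W$ as a summand. Then all conjugates of $W$ occur in this restriction. On the other hand, $Y$ is a summand of a lattice induced from an indecomposable $(C\times P)$-lattice, which by Mackey's formula must be conjugate to $W$. Comparing ranks gives $Y\cong\Ind_{C\times P}^{C\times B}W$. Therefore $W_P\cong Y_B$ is a direct summand of the $C$-lattice
$$X_B\cong X_S\oplus(\mathrm{St}\otimes_{\Z_2S}X).$$
The first term is trivial. The second is projective, because $\mathrm{St}$ is projective over $S$ and, as $1\notin\supp X$, the lattice $X$ is projective over $C$. Hence $W_P$ is a permutation lattice. By Theorem~\ref{thm weiss} so is $W$.

Write $W=\Z_2[(C\times P)/D]$. Then $D\cap P=1$ because $W$ is free over $P$, and $(z,g)\in D$ because $g\in\supp W$. Now $X$ is a summand of $\Z_2[(C\times S)/D]$. The $S$-coinvariants of this lattice form the permutation lattice of $C$ on the cosets of the projection of $D$. That lattice is indecomposable, so it is isomorphic to the trivial lattice $X_S$. Thus $D$ projects onto $C$, which means that $D=\langle(u,h)\rangle$ with $h^2=g$.
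\end{proof}

\begin{corollary}\label{cor suzuki}
Let $S=\Sz(q)$ and $U\cong D_8$, and let $C=\langle u\rangle\leq U$ have order $4$. Let $Y$ be a $(U\times S)$-lattice which is projective over $S$ and for which $Y_S$ is trivial. If $X$ is an indecomposable summand of $Y|_{C\times S}$ with $X_S\neq0$, then $\supp X=\{1\}$.
\end{corollary}

\begin{proof}
Suppose not. By Proposition~\ref{prop support}(2), $\supp X$ is the class of involutions. So $X$ is a summand of some $\Pi_h$ as in Proposition~\ref{prop suzuki}, and $X_S=(\Pi_h)_S=\Z_2$. Let $s\in U$ invert $u$, and consider the composite
$$\varphi\colon\ \Pi_h\longrightarrow X\longrightarrow Y\stackrel{s}{\longrightarrow}Y\longrightarrow X\longrightarrow\Pi_h,$$
in which the unlabelled maps are the projections and inclusions of direct summands. The map $\varphi$ is $S$-linear and satisfies $\varphi u=u^{-1}\varphi$. Since $s$ acts trivially on $Y_S$, it induces the identity on coinvariants.

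The image under $\varphi$ of the coset $\langle(u,h)\rangle$ is therefore fixed by $(u^{-1},h)$, and its coefficients add up to $1$. Non-trivial orbits of $(u^{-1},h)$ have even length, so this element fixes a coset. It is thus conjugate to an element of $\langle(u,h)\rangle$, which can only be $(u^{-1},h^{-1})$. Then $h$ is conjugate to $h^{-1}$ in $S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $D_8\cong U\leq\V(\Z G)$ and that $G$ has no subgroup $D_8$. By Proposition~\ref{prop layers}(2) we may assume that $O_{2'}(G)=1$. Then Theorem~\ref{thm gold} applies, and its normal subgroup $K$ contains all involutions of $G$.

By Theorem~\ref{thm basic}, an involution of $U$ has non-zero partial augmentations only at involutions of $G$. Its image in $\Z(G/K)$ thus has coefficient $1$ at the identity, and so equals $1$ by Theorem~\ref{thm basic}(2). As $U$ is generated by involutions, we get $U\leq\V(\Z G,K)$.

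Let $M$ be the double action module of $U$. Let $C=\langle u\rangle\leq U$ have order $4$ and put $z=u^2$. Choose an indecomposable summand $X$ of $M|_{C\times K}$ with $X_K\neq0$. By Proposition~\ref{prop support}(2) and Corollary~\ref{cor nontrivial}, its support is the class of $h^2$ for an element $h\in K$ of order $4$. Lemma~\ref{lem squares} shows that $h^2\notin Z(K)$. So there is a projection $\pi\colon K\to S=S_i$ for which $\pi(h)$ has order $4$. This rules out case (1) of Theorem~\ref{thm gold}, and case (3) is excluded by hypothesis. Hence $S$ is a Suzuki group.

The $(U\times S)$-lattice $Y=M_{\ker\pi}$ is projective over $S$, and $Y_S=M_K$ is trivial. Its restriction to $C\times S$ has the summand $X'=X_{\ker\pi}$, and $X'_S=X_K\neq0$. For $x\in S$, the value $\chi_{X'}(z,x)$ is the average of $\chi_X(z,y)$ over $y\in\pi^{-1}(x)$. Since $\pi(h^2)\neq1$, it follows from \eqref{eq vanish} that $\chi_{X'}(z,x)=0$ whenever $x$ has odd order.

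By Proposition~\ref{prop support}(3), the indecomposable summands of $X'$ with support $\{1\}$ therefore have zero coinvariants. By Corollary~\ref{cor suzuki} so do all the others. This contradicts $X'_S\neq0$.
\end{proof}

\begin{remark}\label{rem unitary}
The hypothesis of Theorem B was used only for the simple factors of $K/Z(K)$. For $S=\PSU_3(2^n)$ the group $B/P$ does not act freely on the involutions of $P$, so the proof of Proposition~\ref{prop suzuki} gives no control over $W_P$. Moreover, elements of order $4$ in these groups are conjugate to their inverses. A different argument would be needed to decide this case.
\end{remark}

\end{document}
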